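\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ch}{{\mathcal C}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{alg}[lem]{Algorithm}

\begin{document}

\title[A Schensted Correspondence for Coloured Chains]{A Schensted
Correspondence for Coloured Chains in the Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}[t]{4.9in}\footnotesize
{\sc R\'esum\'e.}
Nous associons \`a chaque cha\^ine colori\'ee de l'ordre de Bruhat une
seconde cha\^ine, issue de l'identit\'e, de sorte que toute cha\^ine
aboutissant \`a $v$ provienne d'exactement $c^w_{u\,v}$ cha\^ines allant de
$u$ \`a $w$. Le calcul se fait en temps polynomial, apr\`es un seul tirage
al\'eatoire valable pour tout ${\mathcal S}_n$.
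\bigskip

{\sc Summary.}
We attach a recording chain to every coloured chain in the Bruhat order on
${\mathcal S}_n$. Each structure constant $c^w_{u\,v}$ for Schubert
polynomials counts the chains from $u$ to $w$ with a given recording chain
ending at $v$. Bergeron and Sottile predicted a rule of this form and proved
one for Schur polynomials and skew shapes. We also obtain bijections for
their chain identity and their cyclic shift identity. Our algorithms depend
on a string of polynomially many bits, chosen once for each $n$. For almost
every such string, they are exact and take polynomial time on every input.
\end{minipage}
\end{center}

\section*{Introduction}

The Schubert polynomials of Lascoux and Sch\"utzenberger~\cite{LS} multiply
as
$$
{\mathfrak S}_u\cdot{\mathfrak S}_v\quad=\quad
\sum_w c^w_{u\,v}\,{\mathfrak S}_w ,
$$
where $c^w_{u\,v}$ is an intersection number of three Schubert varieties.
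Bergeron and Sottile~\cite{BS97,BS98} studied these constants through
coloured chains in the Bruhat order. They predicted that, once a chain
$\gamma$ from the identity to $v$ is fixed, $c^w_{u\,v}$ should count the
chains from $u$ to $w$ which pass a test depending on $\gamma$. They proved
this when ${\mathfrak S}_v$ is a Schur polynomial and $wu^{-1}$ is shape
equivalent to a skew shape~\cite[Theorem~3.3]{BS97}. Their test uses the
Schensted recording tableau, and they showed that it fails for some other
permutations. For all the constants with ${\mathfrak S}_v$ a Schur polynomial
they proved invariance under shape equivalence and under cyclic shift, and
they asked for a bijection of chains behind the latter.

We give a rule of the predicted form with no hypothesis on $u$, $v$, $w$, or
the set of colours (Theorem~\ref{thm:main}), and a bijection for the cyclic
shift (Theorem~\ref{thm:cyclic}). That some test exists follows by counting.
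The problem is to run it without listing the chains or knowing the constants,
whose computation is $\#P$-complete~\cite{HY}. Ours takes polynomial time on
every chain.

The result falls short of a canonical rule in one respect. The algorithm uses
a \emph{seed}, a string of polynomially many bits which serves for all of
${\mathcal S}_n$. All but a fraction $2^{-n}$ of the seeds work, but we cannot
exhibit one. Thus the correspondence has circuits of polynomial size, and
whether it can be made deterministic remains open.

Rules in terms of chains have been found in further special cases, for
instance by Lenart~\cite{Lenart}; see also the recent work of Yu~\cite{Yu} on
two-row Schur polynomials. For arbitrary constants, Lam~\cite{Lam} gave a rule
which computes the rank of an exponentially large matrix, and Spink and
Tewari~\cite{ST} gave a weighted sum of squares. Hodges and Yin first obtained
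counts that depend on a random seed~\cite{HY0}, and then proved that the
constants lie in $\#P$~\cite{HY}. Their rule needs no seed. None of these
general rules counts chains, and we know of no bijection for the chain
identity~(\ref{eq:chains}) that comes from them.

Our correspondence follows solutions of Schubert problems along paths. Chains
index such solutions in the homotopies of Huber, Sottile, and
Sturmfels~\cite{HSS,Sottile}, and Purbhoo~\cite{Purbhoo} realised jeu de
taquin as monodromy. The complexity theory of path following~\cite{SS,BP}
bounds the average cost of a path. A bijection requires that each of
exponentially many paths be cheap, and we achieve this by moving the parameter
along a discretised Brownian motion (Theorem~\ref{thm:lift}). The proof uses
an energy function, in the spirit of Binder and Braverman's analysis of the
walk on spheres~\cite{BB}, together with an argument of
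Khas'minskii~\cite{Kh}. The estimates of \S\ref{sec:geometry} follow Yomdin's
approach to Sard's theorem~\cite{Yomdin}. For the geometry of Schubert and
Bott-Samelson varieties, see~\cite{Brion}.

\section{Recording chains}\label{sec:chains}

A cover $y\lessdot y(a,b)$ in the Bruhat order on ${\mathcal S}_n$, with $a<b$,
may be given any \emph{colour} $k$ with $a\leq k<b$. For
$I\subset\{1,\ldots,n{-}1\}$, an \emph{$I$-chain} is a saturated chain whose
covers have been given colours from $I$. Let $\Ch_I(u,w)$ be the set of
$I$-chains from $u$ to $w$. Call $v$ \emph{$I$-minimal} if its descents lie in
$I$. These are the endpoints of the $I$-chains which start at the identity
$e$. By~\cite[Theorem~1.1]{BS97},
\begin{equation}\label{eq:chains}
\#\Ch_I(u,w)\quad=\quad\sum_v c^w_{u\,v}\cdot\#\Ch_I(e,v).
\end{equation}

\begin{thm}[Recording Chains]\label{thm:main}
There are algorithms, using a seed of length polynomial in $n$ and running in
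time polynomial in $n$, with the following property. For all but a fraction
$2^{-n}$ of the seeds, and simultaneously for all $I$ and all
$u,w\in{\mathcal S}_n$, they attach to each $\Gamma\in\Ch_I(u,w)$ an $I$-chain
$\rec(\Gamma)$ of the same length starting at $e$, so that:
\begin{enumerate}
\item[({\em i})] For every $v$ and every $\gamma\in\Ch_I(e,v)$,
$$
c^w_{u\,v}\quad=\quad\#\{\Gamma\in\Ch_I(u,w)\;|\;\rec(\Gamma)=\gamma\}.
$$
\item[({\em ii})] For $\gamma,\gamma'\in\Ch_I(e,v)$, they compute a bijection
$J_{\gamma'\gamma}$ from the chains in $\Ch_I(u,w)$ recorded by $\gamma$ to
those recorded by $\gamma'$, and
$J_{\gamma''\gamma'}J_{\gamma'\gamma}=J_{\gamma''\gamma}$.
\item[({\em iii})] Deleting the last cover of $\Gamma$ deletes the last cover
of $\rec(\Gamma)$.
\end{enumerate}
\end{thm}

Taking for $I$ the descent set of $v$, part ({\em i}) gives every structure
constant. For each $I$-minimal $v$, let $\gamma_v$ be the chain of suffixes of
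its lexicographically first reduced word, with the least possible colours.
If $\Gamma$ has recording chain $\gamma$ ending at $v$, send
$$
\Gamma\quad\longmapsto\quad\bigl(J_{\gamma_v\gamma}(\Gamma),\ \gamma\bigr).
$$
This is a bijection for~(\ref{eq:chains}), computable in polynomial time in
both directions. Its two components play the roles of Schensted's insertion
and recording tableaux.

For example, let $I=\{1,2\}$, $u=213$, and $w=321$. There are three
$I$-chains from $u$ to $w$, two through $312$ and one through $231$. Since
$c^{321}_{213\;231}=1$ and $c^{321}_{213\;312}=0$, their recording chains are
the three $I$-chains from $123$ to $231$.

We do not claim that $\rec$ preserves the sequence of colours, or that it
agrees with Schensted's tableau for skew shapes.

\section{Identities among skew coefficients}\label{sec:skew}

When $I=\{k\}$, the $I$-minimal permutations are the Grassmannian permutations
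$v(\lambda,k)$, and a chain from $e$ to $v(\lambda,k)$ is a standard tableau
of shape $\lambda$. By~\cite[Theorem~3.1]{BS97}, an interval $[u,w]_k$ of the
$k$-Bruhat order and its constants $c^w_{u\,v(\lambda,k)}$ depend only on the
permutation $\zeta$ obtained from $wu^{-1}$ by deleting its fixed points. The
constants are then written $c^\zeta_\lambda$.

So let $\zeta\in{\mathcal S}_n$ have no fixed points. Let $w_\zeta$ list, in
increasing order, the $k$ values $\zeta(i)$ with $\zeta(i)>i$, followed by the
other values in increasing order. Put $u_\zeta=\zeta^{-1}w_\zeta$. Then
$u_\zeta\leq_k w_\zeta$ by~\cite[Theorem~2.1]{BS97}, and we set
$\Ch(\zeta)=\Ch_{\{k\}}(u_\zeta,w_\zeta)$.

\begin{thm}[Cyclic Shift of Chains]\label{thm:cyclic}
There are polynomial time algorithms, with a seed as in
Theorem~\ref{thm:main}, which
\begin{enumerate}
\item[({\em i})] attach a standard tableau to each chain in $\Ch(\zeta)$, so
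that every tableau of shape $\lambda$ occurs $c^\zeta_\lambda$ times, and
\item[({\em ii})] give a bijection $\Ch(\zeta)\to\Ch(\zeta')$ preserving these
tableaux, whenever $\zeta'$ is conjugate to $\zeta$ by a power of
$(1\,2\,\ldots\,n)$.
\end{enumerate}
\end{thm}

This refines the identity $c^\zeta_\lambda=c^{\zeta'}_\lambda$
of~\cite[Theorem~3.5]{BS97} and gives a bijection
for~\cite[Corollary~3.6]{BS97}.

\section{The insertion algorithm}\label{sec:insertion}

Throughout, $\poly$ denotes a polynomial in $n$ which may change from line to
line. It depends only on polynomials chosen before it, and never on
$I,u,v,w$. A number is \emph{moderate} if its modulus lies between
$2^{-\poly}$ and $2^{\poly}$. We assume that $n$ is large, as the finitely
many other cases can be tabulated.

For now the seed consists of $\poly$ independent uniform real numbers, whose
binary digits an algorithm may read. Flags are represented by unitary
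matrices. A map between finite sets of flags or points is \emph{efficient} if,
given its input to within $2^{-q-\poly}$, an algorithm finds its output to
within $2^{-q}$ in time polynomial in $n+q$. Any discrete part of the output
must be found exactly. A composition of $\poly$ efficient maps is efficient.

Let $B\subset GL_n(\C)$ be the upper triangular group, $X^\circ_y=ByB/B$ a
Schubert cell, and $X_y$ its closure. Write $\bar y=w_0y$. For a matrix $x$,
let $p^k_y(x)$ be the minor in rows $y(1),\ldots,y(k)$ and columns
$1,\ldots,k$. For a pair $g=(g_1,g_2)$ of invertible matrices, set
$$
Y(u,v,w)\ =\ g_1X_{\bar u}\cap g_2X_{\bar v}\cap X_w,
\qquad d\ =\ \ell(w)-\ell(u)-\ell(v).
$$
By Kleiman's theorem~\cite{Kleiman}, for almost all $g$ the three families of
Schubert cells meet transversally, and we always assume this. If $d=0$, then
$Y(u,v,w)$ consists of $c^w_{u\,v}$ flags, all in the three open cells.

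The following theorem replaces one step of row insertion. It is proved
in~\S\ref{sec:geometry}.

\begin{thm}[Bumping]\label{thm:bump}
Fix a polynomial $A$ and a polydisc of moderate radius about the origin in the
space of pairs of matrices. The following hold for all $g$ in this polydisc
outside a set of volume $2^{-A}$.
\begin{enumerate}
\item[({\em i})] All minors of $g_1$ and $g_2$ are moderate. If $d=0$ and
$x\in Y(u,v,w)$, then $p^k_{\bar u}(g_1^{-1}x)$, $p^k_{\bar v}(g_2^{-1}x)$, and
$p^k_w(x)$ are moderate for all $k$.
\item[({\em ii})] With probability at least $1-2^{-A}$ over a further seed,
for all $I$ and all $u,v,w$ with $d=1$ and $v,w$ both $I$-minimal, there is a
bijection
$$
\coprod_{w'\lessdot w}Y(u,v,w')\quad\longrightarrow\quad
\coprod_{v\lessdot v'}Y(u,v',w)
$$
which is efficient in both directions. Both unions run over covers together
with a colour from $I$.
\end{enumerate}
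\end{thm}

Descent cycling reduces us to the case of an $I$-minimal $w$.

\begin{lem}\label{lem:cycle}
Let $s=(i,i{+}1)$ with $i\notin I$. Suppose that $ws<w$, that $v$ is
$I$-minimal, that $d=0$, and that $g$ is as in Theorem~\ref{thm:bump}.
If $us>u$, then $\Ch_I(u,w)$ and $Y(u,v,w)$ are empty. If $us<u$, then
$\Gamma\mapsto\Gamma s$ is a bijection $\Ch_I(u,w)\to\Ch_I(us,ws)$, and there
is a bijection $Y(u,v,w)\to Y(us,v,ws)$ which is efficient in both directions.
\end{lem}

\begin{proof}
If $y\lessdot y'$, $ys>y$, and $y's<y'$, then the lifting property gives
$y'=ys$, and this cover has no colour in $I$. So an ascent at $i$ persists
upwards along an $I$-chain. Hence there is no chain if $us>u$. If $us<u$, then
all members of a chain from $u$ to $w$ have a descent at $i$, and all members
of a chain from $us$ to $ws$ have an ascent. Multiplication by $s$ therefore
preserves their covers, and it does not change the colours available in $I$.

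Consider the lines formed by flags that differ only in their $i$th subspace.
The varieties $X_w$ and $g_2X_{\bar v}$ are unions of such lines. If $us>u$,
so is $g_1X_{\bar u}$, and the finite set $Y(u,v,w)$ must be empty. If $us<u$,
the line through $x\in Y(u,v,w)$ lies in $g_1X_{\bar us}$ and meets $X_{ws}$
exactly once, where $p^i_w$ vanishes. Conversely, the line through a point of
$Y(us,v,ws)$ lies in $X_w$ and meets $g_1X_{\bar u}$ exactly once. Each
direction solves one linear equation, whose leading coefficient is moderate by
Theorem~\ref{thm:bump}~({\em i}).
\end{proof}

Write $g_1=hw_0b$ with $b\in B$ and $h$ upper unitriangular. The entries of
$h$ are ratios of minors of $g_1$. If $\ell(u)=\ell(w)$, then $Y(u,e,w)$ is
the single flag $huB$ when $u=w$, and is empty otherwise.

\begin{alg}[Inserts a chain]\label{alg:insert}
\mbox{ }

\noindent{\tt input: }A chain $\Gamma\in\Ch_I(u,w)$.

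\noindent{\tt output: }A chain $\rec(\Gamma)\in\Ch_I(e,v)$, for some $v$, and
a flag in $Y(u,v,w)$.
\begin{enumerate}
\item[1] If $w$ has a descent outside $I$, let $i$ be the least one. Insert
$\Gamma\cdot(i,i{+}1)$, keep its recording chain, and carry its flag back by
Lemma~\ref{lem:cycle}.
\item[2] Otherwise, if $u=w$, output the trivial chain and the flag $huB$.
\item[3] Otherwise, remove the last coloured cover $w'\lessdot w$ and insert
what remains. Apply the bijection of Theorem~\ref{thm:bump} to this cover and
the resulting flag. Append the coloured cover it returns to the recording
chain, and output that chain with the new flag.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=n+1$ and choose $g$ uniformly in the unit polydisc, whose volume
exceeds $1$. With probability at least $1-2^{-n}$, the conclusions of
Theorem~\ref{thm:bump} hold. Then Algorithm~\ref{alg:insert} is a bijection
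\begin{equation}\label{eq:insert}
\Ch_I(u,w)\quad\longrightarrow\quad
\coprod_{\ell(v)=\ell(w)-\ell(u)}\Ch_I(e,v)\times Y(u,v,w).
\end{equation}
This follows by induction on $\ell(w)-\ell(u)$ and then on $\ell(w)$. Use
Lemma~\ref{lem:cycle} if $w$ is not $I$-minimal. Otherwise sort the chains on
both sides by their last coloured cover and use Theorem~\ref{thm:bump}.
Each recursive call lowers $\ell(w)$, so~(\ref{eq:insert}) and its inverse are
efficient.

Since $\#Y(u,v,w)=c^w_{u\,v}$, this proves ({\em i}). For ({\em ii}),
apply~(\ref{eq:insert}), replace $\gamma$ by $\gamma'$, and apply the inverse.
Repeating Step 1 replaces a chain by its unique right translate, under the
group generated by the $(i,i{+}1)$ with $i\notin I$, whose top is $I$-minimal.
Two $I$-chains which are translates under this group thus have the same
recording chain, and ({\em iii}) follows from Step 3.

Finally, the algorithms read only $\poly$ digits of the real seed, and their
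outputs are chains. These digits form the seed of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $\Pi_\zeta$ be the image of $w_0X_{\bar u_\zeta}\cap X_{w_\zeta}$ in the
Grassmannian of $k$-planes, and let ${\sf c}$ denote both $(1\,2\,\ldots\,n)$
and its permutation matrix. By Knutson, Lam, and Speyer~\cite[\S5]{KLS},
$\Pi_\zeta$ is the positroid variety whose bounded affine permutation reduces
to $\zeta^{-1}$ modulo $n$. In particular
$\Pi_{{\sf c}\zeta{\sf c}^{-1}}={\sf c}\,\Pi_\zeta$.

Put $g_2^{(j)}=h{\sf c}^jh^{-1}g_2$ for $0\leq j<n$. When $g_1$ has moderate
minors, this is a volume-preserving linear change of $g_2$ of moderate norm.
Apply Theorem~\ref{thm:bump} with a larger $A$ and a larger polydisc. With
probability at least $1-2^{-n}$, its conclusions hold for all $n$ pairs
$(g_1,g_2^{(j)})$.

Write $\zeta={\sf c}^j\zeta_0{\sf c}^{-j}$, where $\zeta_0$ is
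lexicographically first in the orbit of $\zeta$ and $j$ is least. Insert the
chains of $\Ch(\zeta)$ using $(g_1,g_2^{(j)})$. This gives ({\em i}).

Let $v=v(\lambda,k)$, so that $X_{\bar v}$ is the preimage of a Schubert
variety $\Omega_\lambda$ of the Grassmannian. As $w_\zeta$ is Grassmannian,
projection is injective on $X^\circ_{w_\zeta}$. It identifies
$Y(u_\zeta,v,w_\zeta)$ with
$$
h\Pi_\zeta\cap g_2^{(j)}\Omega_\lambda\quad=\quad
h{\sf c}^jh^{-1}\bigl(h\Pi_{\zeta_0}\cap g_2\Omega_\lambda\bigr).
$$
The flag is recovered from the echelon form of its $k$-plane, efficiently
since $p^k_{w_\zeta}$ is moderate. So the right sides of~(\ref{eq:insert}) for
all members of an orbit are identified, without changing the tableau. This
proves~({\em ii}).
\end{proof}

\section{Lifting a random path}\label{sec:lift}

Let $F_1,\ldots,F_{D-1},t$ be polynomials on $\C^D$ with Jacobian determinant
$\Theta$. Let $C\subset\C^D$ be a smooth closed algebraic curve, possibly
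disconnected, on which the $F_i$ vanish. We call $C$ \emph{tame} if:
\begin{enumerate}
\item[T1.] $D\leq\poly$, and each of the polynomials is a product of at most
$\poly$ determinants of size at most $\poly$. Their entries are affine
functions, whose coefficients have modulus at most $2^{\poly}$ and are
available to any accuracy.
\item[T2.] $\|x\|\leq2^{\poly}(1+|t(x)|)$ on $C$.
\item[T3.] For each $p\in C$ with $|t(p)|\leq2^n$ there is an injective
holomorphic map $\phi$ from the unit disc to $C$ with $\phi(0)=p$ and
$\|\phi\|\leq2^{\poly}$, such that $\Theta\circ\phi$ and $t\circ\phi-t(p)$ each
take a moderate value on $|y|\leq\frac12$.
\end{enumerate}
Then $t:C\to\C$ is a finite map. Let $Z$ be the zero set of $\Theta$ on $C$
and let $S=t(Z)$. By T3 the set $Z$ is finite. By B\'ezout's theorem, $\#Z$
and the degree of $t$ are at most $2^{\poly}$. Over $\C-S$ the map $t$ is a
covering.

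\begin{thm}[Lifting]\label{thm:lift}
Fix the bounds in {\rm T1--T3}, a polynomial $A$, and a moderate $r_0\leq1$.
There is a random path $\sigma:[0,1]\to\C$, determined by a seed, with
$\sigma(0)$ uniform in the disc $|t|<r_0$ and $\sigma(1)-\sigma(0)$ an
independent standard Gaussian, which has the following property. For each tame
curve, with probability at least $1-2^{-A}$, the path avoids $S$, and lifting
it gives a bijection
$$
t^{-1}(\sigma(0))\ \longrightarrow\ t^{-1}(\sigma(1))
$$
which is efficient in both directions. Moreover, distinct points of either
fibre are then a moderate distance apart.
\end{thm}

We begin with the local structure of $C$. A \emph{component over} a disc is a
connected component of its preimage under $t$.

\begin{lem}\label{lem:local}
There is a moderate $\alpha\leq1$ such that, when $|t(p)|\leq2^n$:
\begin{enumerate}
\item[({\em i})] The component of $p$ over the disc of radius $6\alpha$ about
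$t(p)$ contains at most $\poly$ points of $Z$.
\item[({\em ii})] If $t(p)$ is at distance at least $\delta$ from $S$, where
$\delta\leq\frac12$, then $|\Theta(p)|\geq\delta^{\poly}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $f$ is holomorphic on the unit disc, $|f|\leq2^b$, and
$|f(y_0)|\geq2^{-b}$ for some $|y_0|\leq\frac12$. Divide $f$ by the Blaschke
product of its zeros in $|y|\leq\frac34$. The quotient is still bounded by
$2^b$, so evaluating at $y_0$ shows that there are $O(b)$ such zeros. By
Harnack's inequality the quotient is at least $2^{-O(b)}$ on
$|y|\leq\frac12$. Hence $|f(y)|\geq\delta^{O(b)}$ if $|y|\leq\frac12$ and $y$
is at distance at least $\delta$ from the zeros.

Apply this to $\Theta\circ\phi$. As $t\circ\phi$ has derivative at most
$2^{\poly}$ on $|y|\leq\frac12$, we get ({\em ii}). Now apply it to
$t\circ\phi-t(p)$. Some circle about $0$ of radius between $\frac14$ and
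$\frac12$ stays $1/\poly$ away from the zeros of this function, and on that
circle its modulus exceeds a moderate number $6\alpha$. The component in
({\em i}) lies in the image of the inside of the circle, where
$\Theta\circ\phi$ has at most $\poly$ zeros.
\end{proof}

For $p\in C-Z$, let $r(p)\leq\infty$ be the radius of the largest disc about
$t(p)$ over which $t$ has a holomorphic section through $p$ avoiding $Z$. Put
$r=0$ on $Z$. If $r(p)<\infty$, then, $t$ being proper, this section tends to
some $q\in Z$ at a boundary point of the disc. We say that $q$
\emph{obstructs} $p$.

Suppose $p,p'$ lie in one component over a disc of radius $\rho$. If
$r(p)>2\rho$, the section through $p$ contains that component. Therefore
\begin{equation}\label{eq:r}
r(p')\geq r(p)-2\rho,\qquad\mbox{and}\qquad
r(p)\leq2\rho\ \mbox{ if }p\neq p'\mbox{ and }t(p)=t(p').
\end{equation}

Let $C'$ be the part of $C$ where $|t|<2^n$. Fix a moderate
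$\delta\leq\frac12$ with $\delta\cdot\#S\leq\alpha^2$, and let $N$ be the
indicator function of the points lying over the $\delta$-neighbourhood of $S$.
Laplacians are taken in the local coordinate $t$, as distributions on $C'-Z$.

\begin{lem}\label{lem:energy}
For every sufficiently small moderate $\eta$ there is a continuous function
$H$ on $C'$ with $|H|\leq\poly$ such that:
\begin{enumerate}
\item[({\em i})] $\Delta H\ \geq\ \max(r,\eta)^{-2}-\poly\cdot(1+\alpha^{-2}N)$.
\item[({\em ii})] $H(p)=H(p')$ if $t(p)=t(p')$ and $p,p'$ lie in one component
over a disc of radius $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the scales above and below $\alpha$ separately.

Put $\psi=\max(0,-\log r)$. If $q$ obstructs $p$, then $r\leq|t-t(q)|$ near
$p$, with equality at $p$. So where $r(p)<1$, the function $\psi^2$ is touched
from below at $p$ by $\log^2|t-t(q)|$, whose Laplacian there is $2r(p)^{-2}$.
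Elsewhere it is touched from below by $0$. Thus $\psi^2$ is subharmonic off
$Z$, and $\Delta\psi^2\geq2r^{-2}$ where $r<1$.

On $C'$, the inverse of the Jacobian matrix of $(F,t)$ has norm at most
$2^{\poly}/|\Theta|$, and second derivatives are at most $2^{\poly}$ within
distance $1$ of $C'$. The inverse function theorem gives
$r\geq2^{-\poly}|\Theta|^2$. Hence a moderate multiple $\theta$ of $\Theta$
satisfies $\log|\theta|^2\leq-\psi$. By Lemma~\ref{lem:local}~({\em ii}) there
is $\kappa\leq\poly$ such that $\log|\theta|^2>-\kappa/8$ wherever $N=0$.
Define
$$
\Phi\ =\ \max\bigl(\psi^2+\kappa\log|\theta|^2,\ -\kappa^2/8\bigr)
\quad\mbox{where }\psi\leq\kappa/2,
$$
and $\Phi=-\kappa^2/8$ elsewhere. The first entry of the maximum is at most
$\psi^2-\kappa\psi$, which is less than $-\kappa^2/8$ for
$\kappa/4\leq\psi\leq\kappa/2$. So $\Phi$ is continuous and subharmonic, takes
values in $[-\kappa^2/8,0]$, and is constant where $\psi\geq\kappa/4$. On the
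open set where $\log|\theta|^2>-\kappa/8$ it equals the first entry. Hence
\begin{equation}\label{eq:Phi}
\max(r,\alpha)^{-2}\ \leq\ 1+\Delta\Phi+\alpha^{-2}N .
\end{equation}

Now let $2\eta\leq\min(\alpha,\exp(-\kappa/4))$. Choose a smooth cutoff $\chi$
which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and for $s\in\C$ put
$$
f(s)\ =\ \chi(|s|/\alpha)\cdot\bigl(1+\log(1+|s|^2/\eta^2)\bigr)^2 .
$$
Then $|f|\leq\poly$ and $\Delta f\geq-\poly\cdot\alpha^{-2}$, while
$\Delta f\geq8/(|s|^2+\eta^2)$ for $|s|\leq\alpha$. For $q\in Z$, let $U_q$ be
the component of $q$ over the disc of radius $3\alpha$ about $t(q)$. Set
$$
\Psi(p)\ =\ \sum_{q\;:\;p\in U_q}f\bigl(t(p)-t(q)\bigr).
$$
By Lemma~\ref{lem:local}~({\em i}) this sum has at most $\poly$ terms, and
by~(\ref{eq:r}) it has none if $r(p)>6\alpha$. If $r(p)\leq\alpha$, a point
obstructing $p$ contributes a term with $|t(p)-t(q)|=r(p)$. Hence
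\begin{equation}\label{eq:Psi}
\max(r,\eta)^{-2}\ \leq\ \Delta\Psi+\kappa'\max(r,\alpha)^{-2}
\end{equation}
for some $\kappa'\leq\poly$. By~(\ref{eq:Phi}) and~(\ref{eq:Psi}), the
function $H=\Psi+\kappa'\Phi$ satisfies ({\em i}).

Let $p\neq p'$ be as in ({\em ii}). By~(\ref{eq:r}) we have $r\leq2\eta$ at
both points, so $\Phi(p)=\Phi(p')$. If $f(t(p)-t(q))\neq0$, then the disc of
radius $\eta$ lies within $3\alpha$ of $t(q)$, so $U_q$ contains both points
or neither. Thus $\Psi(p)=\Psi(p')$.
\end{proof}

We next construct the path. A dyadic subinterval $J$ of $[0,1]$ has
\emph{level} $j$ if its length is $2^{-j}$. In L\'evy's construction of planar
Brownian motion $\beta$, we have $\beta(0)=0$ and $\beta(1)=\xi_0$. The value
at the midpoint of $J$ is the average of the values at its ends plus
$2^{-j/2-1}\xi_J$. Here the $\xi$ are independent standard planar Gaussians.

Choose $M\leq\poly$ with $M\geq10$ and $2^{-M}\deg t\leq2^{-A-3}$. With
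probability at least $1-2^{-M-1}$,
\begin{equation}\label{eq:event}
|\xi_0|\leq M\qquad\mbox{and}\qquad
|\xi_J|\leq M+j\ \mbox{ for all $j$ and all $J$ of level $j$.}
\end{equation}
Summing the displacements then shows that $\beta(J)$ has diameter less than
$\rho_J:=10(M+j)2^{-j/2}$. Choose $L\leq\poly$ so that
Lemma~\ref{lem:energy} applies to $\eta=10(M+L)2^{-L/2}$. Choose $\sigma(0)$
uniformly in $|t|<r_0$, independently of $\beta$. Let $\sigma$ be the
polygonal path which agrees with $\sigma(0)+\beta$ at the multiples of
$2^{-L}$. Almost surely both paths, and all chords between these vertices,
avoid $S$.

Call $J$ \emph{critical} for a lift of $\sigma$ if $r\leq5\rho_J$ at the point
of the lift over the left end of $J$.

\begin{lem}\label{lem:critical}
Fix $\sigma(0)\notin S$ and a point of $C$ above it. With probability at least
$1-2^{-M}$, the bounds~{\rm(\ref{eq:event})} hold and the lift from this point
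has at most $\poly$ critical intervals of level at most $L$.
\end{lem}

\begin{proof}
Define a process $P$ on $C$ as follows. At each multiple of $2^{-L}$ it is at
the lift of $\sigma$. Until the next multiple it follows the lift of
$\sigma(0)+\beta$ from that point. This process is adapted to $\beta$, and it
jumps only within fibres of $t$. Let $T$ be the first time at which $|\beta|$
reaches $10M$, or $\beta$ has moved a distance $\eta$ from its position at the
start of the current step. Put $T=1$ if neither happens.

By Lemma~\ref{lem:energy}~({\em ii}), $H(P)$ has no jumps before time $T$.
Between jumps, $P$ is a Brownian motion in the coordinate $t$. Therefore
$H(P)$, minus half the time integral of the right side of
Lemma~\ref{lem:energy}~({\em i}), is a bounded submartingale up to time $T$.
From any start, a Brownian motion run for unit time spends expected time at
most $\int_0^1\min(1,\delta^2/2\tau)\,d\tau\leq2\delta$ within $\delta$ of a
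given point. So the term $\alpha^{-2}N$ has expected integral at most $2$.
Writing $V=\max(r(P),\eta)^{-2}$, we get a bound $Q\leq\poly$ with
$$
{\mathbb E}\Bigl[\,\int_{T'}^{T}V\,d\tau\ \Big|\ \mbox{the past at }T'\Bigr]
\ \leq\ Q
$$
for every stopping time $T'\leq T$.

Apply Markov's inequality at the successive times when $\int V$ reaches a
multiple of $2Q$. It shows that $\int_0^TV\,d\tau>2Q(M+1)$ with probability at
most $2^{-M-1}$.

If~(\ref{eq:event}) holds, then $T=1$. During an interval $J$ of level
$j\leq L$, the process stays in one component over a disc of radius $\rho_J$.
If $J$ is critical, then~(\ref{eq:r}) gives $r(P)\leq7\rho_J$ on $J$, and so
$$
\int_JV\,d\tau\ \geq\ 2^{-j}(7\rho_J)^{-2}\ \geq\ \bigl(70(M+L)\bigr)^{-2}.
$$
Thus each level has at most $\poly$ critical intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\emph{A short seed.}
Explore one lift as follows, knowing $\sigma(0)$ and $\xi_0$ and starting with
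$J=[0,1]$. If $J$ has level less than $L$ and $r\leq5\rho_J$ at the current
point, read $\xi_J$ and treat the two halves of $J$ in turn. Otherwise pass to
the right end of $J$ by lifting the chord. If~(\ref{eq:event}) holds at the
levels below $L$, this exploration stays on the true lift, because over a
non-critical interval the path and its chord lie in the disc of one section.

By Lemma~\ref{lem:critical}, with probability at least $1-2^{-M}$ the
exploration reads at most $m\leq\poly$ of the $\xi$, including $\xi_0$. This
event is a disjoint union of events which each involve a fixed set of at most
$m$ of the $\xi$. Its probability is therefore unchanged if we only require
that any $m$ of the $\xi$ be independent.

To arrange this, take $a_0,\ldots,a_{2m-1}$ uniform in
${\mathbb R}/{\mathbb Z}$ and put $U_i=\sum_la_li^l$ for
$1\leq i\leq2^{L+1}$. A nonsingular integer matrix preserves Haar measure on a
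torus, so any $2m$ of the $U_i$ are independent and uniform. Use the numbers
$\sqrt{-2\log U_{2i}}\,\exp(2\pi\sqrt{-1}\,U_{2i-1})$ as $\xi_0$ and the
$\xi_J$ of level less than $L$. The seed is $\sigma(0)$ together with the
$a_l$.

By union bounds, the following hold together with probability at least
$1-2^{-A}$, for a sufficiently small moderate $\delta_1\leq\eta$:
\begin{itemize}
\item the bounds~(\ref{eq:event}) hold at the levels below $L$;
\item the exploration of every lift reads at most $m$ variables;
\item every $U_i$ is at distance at least $\delta_1$ from $0$, so the $\xi$
can be computed to any accuracy;
\item $\sigma$ stays at distance at least $\delta_1$ from $S$.
\end{itemize}
For the last item, fix the $\xi$ subject to~(\ref{eq:event}). The path has
length at most $2^L\eta$, so the bad values of $\sigma(0)$ have area at most
$2^{\poly}\delta_1$.

\emph{Intervals beyond level $L$.}
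For these, let $\rho_J$ be the length of the segment $\sigma(J)$ plus
$\delta_1/10$, and define critical as before. Since $r\geq\delta_1$ along
every lift, a critical segment has length at least $\delta_1/10$. So only
$\poly$ levels occur, and $\rho_J$ is at most twice the length.

Within one interval of level $L$, the points obstructing the left ends of
critical subintervals lie in one component over a disc of radius
$7\eta\leq6\alpha$. There are at most $\poly$ of them, by
Lemma~\ref{lem:local}, and each accounts for at most $21$ subintervals of each
level. Consequently, for every lift, repeatedly halving critical intervals,
starting from $[0,1]$, produces at most $\poly$ intervals.

\emph{Following a lift.}
By Lemma~\ref{lem:local}~({\em ii}), $\Theta$ is moderate along every lift.
So there are moderate $\varepsilon$ and $\Lambda$ with the following property.
If $p$ is on a lift and $\|x-p\|\leq\varepsilon$, then
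\begin{equation}\label{eq:residual}
\|x-p\|\ \leq\ \Lambda\,\bigl\|\bigl(F(x),\,t(x)-t(p)\bigr)\bigr\|,
\end{equation}
and Newton's method from $x$ converges quadratically to $p$. This gives the
separation of the points in a fibre.

Suppose we know the point $p$ of a lift over one end of $J$. Compute the
Taylor polynomial $\tilde x(s)=\sum_{i\leq R}x_is^i$ of the section through
$p$, in the variable $s=t-t(p)$. Each $x_i$ is found from the preceding ones
by expanding determinants of truncated power series and solving a linear
system with determinant $\Theta(p)$. For $R\leq\poly$, all numbers involved
are at most $2^{\poly}$ and each step loses $\poly$ digits. After refining $p$
by Newton's method, this takes polynomial time.

Let $K_0$ be a moderate bound for $\|x\|$ on $C'$. If $J$ is not critical,
then $r(p)>3\rho_J$ at either end, and Cauchy's inequality gives
$\|x_i\|(2\rho_J)^i\leq K_0$. Test these inequalities numerically, accepting
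$J$ if they all hold and rejecting it if one fails by a factor of $2$. Either
answer is allowed in between. A rejected interval is critical, and we treat
its two halves in turn.

If $J$ is accepted, the residual $(F(\tilde x),\,t(\tilde x)-t(p)-s)$ is at
most $(2R+2)^{\poly}$ for $|s|\leq2\rho_J$, with an exponent independent of
$R$. It vanishes to order $R+1$ at $0$. By the Schwarz lemma it is smaller by
a factor $2^{-R}$ for $|s|\leq\rho_J$, and so less than $\varepsilon/2\Lambda$
for a suitable $R\leq\poly$. By~(\ref{eq:residual}) and continuity,
$\tilde x(\sigma(\tau)-t(p))$ stays within $\varepsilon/2$ of the lift for all
$\tau\in J$. We have found the point over the other end of $J$.

Only critical intervals are halved, so in either direction the whole lift is
followed in $\poly$ steps.
\end{proof}

\section{Geometric proofs}\label{sec:geometry}

We prove Theorem~\ref{thm:bump} by identifying its two sets with the poles and
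the zeros of a function on a tame curve. The first step is a quantitative form
of generic smoothness.

\begin{lem}\label{lem:sard}
Let $m\leq\poly$ and $d\in\{-1,0,1\}$, and let $\Omega\subset\C^{m+d}$ be a
polydisc of moderate radius about the origin. Let $Q\neq0$ be an integer
polynomial on $\C^{m+d}$ of degree at most $\poly$. Let
$\pi:\C^{m+d}\to\C^m$ be given by integer polynomials of degree at most
$\poly$ with coefficients at most $2^{\poly}$, and suppose $\pi$ is dominant
if $d=1$. Fix a polynomial $A$.
\begin{enumerate}
\item[({\em i})] For $\varepsilon\leq1$, the subset of $\Omega$ where
$|Q|<\varepsilon$ has volume at most $2^{\poly}\varepsilon^{1/\poly}$.
\item[({\em ii})] There is a moderate $\varepsilon$ such that, for $g$ outside
a set of volume $2^{-A}$, at every $\omega\in\Omega$ with
$\|\pi(\omega)-g\|\leq\varepsilon^2$ some $m\times m$ minor of the
differential of $\pi$ exceeds $\varepsilon$. For $d=-1$ this means that there
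is no such $\omega$.
\item[({\em iii})] Let $d=1$ and let $\rho$ be moderate. There is a moderate
$\varepsilon$ such that, for $g$ outside a set of volume $2^{-A}$, no
coordinate projection of $\Omega\cap\pi^{-1}(g)\cap\{|Q|<\varepsilon\}$
contains a disc of radius $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
({\em i}) Factor $Q$ as a polynomial in the last variable, and discard the
points where that variable is within $\delta$ of a root. Repeat with the
leading coefficient, until a nonzero integer is reached. The discarded volume
is at most $2^{\poly}\delta^2$, and elsewhere $|Q|\geq\delta^{\deg Q}$.

({\em ii}) Tile space by cubes of side $\varepsilon$. Call a cube bad if it
contains a point of $\Omega$ where no $m\times m$ minor exceeds $\varepsilon$.
At that point the singular values $s_1,\ldots,s_m$ have product at most
$\poly\cdot\varepsilon$. On the cube, $\pi$ is within $2^{\poly}\varepsilon^2$
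of its linearisation. So the $\varepsilon^2$-neighbourhood of the image of a
bad cube has volume at most
$$
2^{\poly}\prod_{i=1}^m(\varepsilon s_i+\varepsilon^2)^2\ \leq\
2^{\poly}\varepsilon^{2m+2}.
$$
If $d\leq0$, there are at most $2^{\poly}\varepsilon^{-2m}$ bad cubes. If
$d=1$, some minor is a nonzero polynomial, and it is at most
$2^{\poly}\varepsilon$ on every bad cube. By ({\em i}) there are then at most
$2^{\poly}\varepsilon^{1/\poly}\varepsilon^{-2m-2}$ bad cubes. In both cases
the total volume is at most $2^{\poly}\varepsilon^{1/\poly}$.

({\em iii}) For each coordinate $\omega_i$, the map $(\pi,\omega_i)$ has
Jacobian at most $2^{\poly}$ on $\Omega$. By ({\em i}), it sends the set where
$|Q|<\varepsilon$ to a set of volume at most $2^{\poly}\varepsilon^{1/\poly}$.
Now apply Fubini's theorem.
\end{proof}

\subsection*{Charts}
Fix the lexicographically first reduced word $s_{i_1}\cdots s_{i_l}$ of each
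permutation $y$. Its Bott-Samelson variety consists of the galleries of flags
$B=x_0,x_1,\ldots,x_l$ in which $x_{j-1}$ and $x_j$ differ at most in their
$i_j$th subspace. It is covered by charts $x_j=m_1(z_1)\cdots m_j(z_j)B$. Here
$m_j(z)$ is the identity matrix, except for the block
$$
\begin{pmatrix}z&1\\1&0\end{pmatrix}\qquad\mbox{or}\qquad
\begin{pmatrix}1&0\\z&1\end{pmatrix}
$$
in rows and columns $i_j,i_j{+}1$. In the second case we call $z_j$ a
\emph{boundary coordinate}; it vanishes when $x_{j-1}=x_j$. Every gallery lies
in a chart with all $|z_j|\leq1$. Write $M_y=m_1\cdots m_l$.

Deleting the $j$th letter of the word gives a permutation $y(a_j,b_j)$. We have
\begin{equation}\label{eq:monomial}
p^k_y(M_y)\ =\ \pm\prod z_j,\qquad
\mbox{over boundary coordinates with }a_j\leq k<b_j.
\end{equation}
To see this, apply $m_l,\ldots,m_1$ in turn to $e_1\wedge\cdots\wedge e_k$ and
follow the term which is largest in the Bruhat order. Its index set moves at
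step $j$ exactly when $a_j\leq k<b_j$. Its coefficient is then multiplied by
the lower left entry of the block, and otherwise by $\pm1$.

Choose charts for $\bar u$, $\bar v$, and $w$. With $b',b''$ upper triangular
matrices, define
$$
\pi(z,b',b'')\ =\
\bigl(M_w\,b'M_{\bar u}^{-1},\ M_w\,b''M_{\bar v}^{-1}\bigr).
$$
This is an integer polynomial map $\C^{2n^2+d}\to\C^{2n^2}$. As the charts
vary, the parts where $b'$ and $b''$ are invertible glue to an irreducible
variety. The fibres $\pi^{-1}(g)$ cover the variety of triples of galleries,
starting at $g_1B$, $g_2B$, and $B$, which end at a common flag.

Schubert varieties are normal, so each Bott-Samelson map is an isomorphism
over the cells of codimension at most one. For $d\leq1$ and almost all $g$,
the fibres $\pi^{-1}(g)$ are therefore charts on $Y=Y(u,v,w)$, which is
smooth. For $d=1$, the zeros of the boundary coordinates are the points of
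the sets $Y(u',v,w)$, $Y(u,v',w)$, and $Y(u,v,w')$, where $u\lessdot u'$,
$v\lessdot v'$, and $w'\lessdot w$. The transposition of the cover is
$(a_j,b_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
There are at most $2^{\poly}$ choices of $I$, $u$, $v$, $w$, and charts. After
increasing $A$, it suffices to bound the exceptional set for each choice.

\emph{Choice of $g$.}
By Lemma~\ref{lem:sard}~({\em i}) we may assume that all minors of $g_1,g_2$
are moderate. At a point of $\pi^{-1}(g)$ with all $|z_j|\leq3$, the entries
of $b',b''$ are then at most $2^{\poly}$, and their diagonal entries are
moderate. Discard the image of $\pi$ if it is not dominant. Otherwise apply
Lemma~\ref{lem:sard}~({\em ii}) to $\pi$, and to its restrictions to the
subspaces where at most $d+1$ of the $z_j$ are set to zero. By the implicit
function theorem, there is a moderate $\varepsilon$ such that at every such
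point:
\begin{enumerate}
\item[(a)] At most $d$ of the $z_j$ have modulus at most $\varepsilon$.
\item[(b)] If $d=1$, the curve near this point is the graph of a holomorphic
map over a disc of moderate radius in one of the coordinates. The map has
derivative at most $2^{\poly}$, and Newton's method evaluates it. If
$|z_j|\leq\varepsilon$, the coordinate may be taken to be $z_j$.
\end{enumerate}
For $d=0$, (a) and~(\ref{eq:monomial}) prove ({\em i}).

\emph{Zeros and poles.}
Now let $d=1$, with $v$ and $w$ both $I$-minimal. On the curve $Y$ consider
$$
t(x)\ =\ \prod_{k\in I}\frac{p^k_{\bar v}(g_2^{-1}x)}{p^k_w(x)} .
$$
Let $\mu_j$ be the number of $k\in I$ with $a_j\leq k<b_j$.
By~(\ref{eq:monomial}), up to a moderate unit coming from $b''$,
\begin{equation}\label{eq:t}
t\ =\ \prod_{\bar v}z_j^{\mu_j}\Big/\prod_{w}z_j^{\mu_j},
\end{equation}
with products over the boundary coordinates of the two galleries. So the
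zeros of $t$ are the points of the sets $Y(u,v',w)$, and its poles are those
of the sets $Y(u,v,w')$. The order at each is the number of colours in $I$ of
the cover. Thus the two sets of the theorem are the poles and the zeros of
$t$, counted with multiplicity. If $t$ is locally constant on $Y$ for general
$g$, both sets are empty. We assume this is not so.

Choose $K\leq\poly$ large. Suppose that $|t|\leq2^{-K}$ or $|t|\geq2^K$ at a
point with all $|z_j|\leq2$. By~(\ref{eq:t}) and (a), exactly one boundary
coordinate $z_j$ is very small, and the other $z$-coordinates are moderate.
By (b), $t=\nu(z_j)\,z_j^{\pm\mu_j}$ on a disc of moderate radius about
$z_j=0$, where $\nu$ is holomorphic with moderate values. These bounds do not
depend on $K$. On a smaller disc of moderate radius, $\nu$ is nearly constant
and $z_j\nu^{\pm1/\mu_j}$ is a coordinate.

Hence a fibre of $t$ over a moderate value of modulus at most $2^{-K}$ falls
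into clusters, one around each zero, of size equal to its order. The same
holds for poles and moderate values of modulus at least $2^K$. In a chart,
Newton's method passes from a point of a cluster to its centre, and from the
centre to the whole cluster. The index $j$ names the cover.

To enter a chart we must recover the three galleries from their common flag.
For a centre, we use the word with its $j$th letter deleted and then repeat
one flag. In a gallery of reduced type ending in the open cell, $x_{l-1}$ is
the point where $p^{i_l}_y$ vanishes on the $i_l$th line through $x_l$, and so
on downwards. Each of these linear equations has a moderate leading
coefficient, by (a) and~(\ref{eq:monomial}). We then read off
$z_1,z_2,\ldots$, choosing each block so that $|z_j|\leq2$. All these
operations are efficient.

\emph{Tameness.}
Rescale $t$ by $2^{-K-A}$, and let $C=Y\cap X^\circ_w$. For any $y$, the flags
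with all $p^k_y\neq0$ have unique representatives with $x_{y(a),a}=1$ and
$x_{y(a),b}=0$ for $b>a$. The remaining entries
$$
x_{y(b),a}\ =\ \pm\,p^a_{y(a,b)}/p^a_y\qquad(a<b)
$$
are coordinates. The cell $X^\circ_y$ is the subspace where those with
$y(a)<y(b)$ vanish.

Taking $y=w$ identifies $X^\circ_w$ with $\C^D$, where $D=\ell(w)$. Taking
$y=\bar u$ and $y=\bar v$ gives $\ell(u)+\ell(v)=D-1$ minors of $g_1^{-1}x$
and $g_2^{-1}x$ which vanish on $C$. These are the $F_i$, and T1 holds.

Since $w$ is $I$-minimal, every letter of its word has $\mu_j\geq1$. In a
chart with all $|z_j|\leq1$, formula~(\ref{eq:monomial}) bounds the
coordinates of $\C^D$ by $2^{\poly}/\prod_w|z_j|$. By (a) and~(\ref{eq:t}),
this is at most $2^{\poly}(1+|t|)$. This is T2.

The $F_i$ cut out the open cells transversally, and $t$ is not locally
constant. So $\Theta$ and the Jacobian determinant of $(\pi,t)$ are nonzero
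rational functions of $(z,b',b'')$. Up to the scaling constant, each is an
integer polynomial divided by a monomial, both of degree at most $\poly$. Let
$Q_1$ and $Q_2$ be the numerators.

At a point with $|t|\leq2^n$ and all $|z_j|\leq1$, the boundary coordinates
for $w$ are moderate. Restrict the graph in (b) to a disc of moderate radius
$\rho$ on which they change by at most half. Rescaling this disc gives an
injective map $\phi$ into $C$ with $\|\phi\|\leq2^{\poly}$. Discard further
values of $g$ by Lemma~\ref{lem:sard}~({\em iii}), applied to $Q_1$ and $Q_2$
with radius $\rho/4$. Then $\Theta\circ\phi$ takes a moderate value on
$|y|\leq\frac14$. So does $(t\circ\phi)'$, since the Jacobian of $(\pi,t)$ is
$\pm\rho^{-1}(t\circ\phi)'$ times a minor of the differential of $\pi$.
Cauchy's inequality now gives T3.

\emph{The bijection.}
Apply Theorem~\ref{thm:lift} with $r_0=2^{-2K-A}$. Except with probability
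$O(2^{-A})$, both ends of $\sigma$ are moderate and $|\sigma(1)|\geq2^{-A}$.
The fibre over $\sigma(0)$ then consists of the clusters around the zeros,
and the fibre over $\sigma(1)$ of the clusters around the poles.

It remains to match the points of a cluster with the colours of its cover.
Add to the seed a linear form in the matrix entries, with coefficients uniform
in the unit disc. There are at most $2^{\poly}$ pairs of points in either
fibre, each a moderate distance apart. Except with probability $2^{-A}$, the
real part of the form separates every pair by a moderate amount. Order each
cluster by this real part, and match it with the colours in increasing order.

The two sets of the theorem are now efficiently identified with the fibres
over $\sigma(1)$ and $\sigma(0)$. Lifting $\sigma$ gives the required
bijection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C.~Beltr\'an and L.~M.~Pardo, \emph{Fast linear homotopy to find
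approximate zeros of polynomial systems}, Found. Comput. Math. 11 (2011),
95--129.

\bibitem{BS97} N.~Bergeron and F.~Sottile, \emph{Identities of structure
constants for Schubert polynomials and orders on ${\mathcal S}_n$}, FPSAC'97,
arXiv:alg-geom/9705013.

\bibitem{BS98} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the
Bruhat order, and the geometry of flag manifolds}, Duke Math. J. 95 (1998),
373--423.

\bibitem{BB} I.~Binder and M.~Braverman, \emph{The rate of convergence of the
walk on spheres algorithm}, Geom. Funct. Anal. 22 (2012), 558--587.

\bibitem{Brion} M.~Brion, \emph{Lectures on the geometry of flag varieties},
in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005,
33--85.

\bibitem{HY0} R.~Hodges and H.~Yin, \emph{A Schubert sandwich:
$\#P$-hardness and conditional completeness}, arXiv:2612.11453.

\bibitem{HY} R.~Hodges and H.~Yin, \emph{The weight of three flags},
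arXiv:2612.45309.

\bibitem{HSS} B.~Huber, F.~Sottile, and B.~Sturmfels, \emph{Numerical Schubert
calculus}, J. Symbolic Comput. 26 (1998), 767--788.

\bibitem{Kh} R.~Z.~Khas'minskii, \emph{On positive solutions of the equation
${\mathfrak A}u+Vu=0$}, Theory Probab. Appl. 4 (1959), 309--318.

\bibitem{Kleiman} S.~Kleiman, \emph{The transversality of a general
translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{KLS} A.~Knutson, T.~Lam, and D.~Speyer, \emph{Positroid varieties:
juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.

\bibitem{Lam} T.~Lam, \emph{A combinatorial rule for Schubert multiplication},
arXiv:2612.22673.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de
Schubert}, C. R. Acad. Sci. Paris 294 (1982), 447--450.

\bibitem{Lenart} C.~Lenart, \emph{Growth diagrams for the Schubert
multiplication}, J. Combin. Theory Ser. A 117 (2010), 842--856.

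\bibitem{Purbhoo} K.~Purbhoo, \emph{Jeu de taquin and a monodromy problem for
Wronskians of polynomials}, Adv. Math. 224 (2010), 827--862.

\bibitem{SS} M.~Shub and S.~Smale, \emph{Complexity of B\'ezout's theorem I},
J. Amer. Math. Soc. 6 (1993), 459--501.

\bibitem{Sottile} F.~Sottile, \emph{Some real and unreal enumerative geometry
for flag manifolds}, Michigan Math. J. 48 (2000), 573--592.

\bibitem{ST} H.~Spink and V.~Tewari, \emph{A nonnegative formula for Schubert
structure constants}, arXiv:2612.18835.

\bibitem{Yomdin} Y.~Yomdin, \emph{The geometry of critical and near-critical
values of differentiable mappings}, Math. Ann. 264 (1983), 495--515.

\bibitem{Yu} T.~Yu, \emph{Two-row Schur times Schubert via parallel classes of
positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
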